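\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BN{\mathbb N}
\def\BC{\mathbb C}
\def\cS{\mathscr S}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\SL{{\rm SL}_3}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\setlist[enumerate]{label={\rm(\alph*)},itemsep=0.3em}

\begin{document}

\title[Multiplicative Dehn--Thurston coordinates for $\SL$ webs]{Multiplicative Dehn--Thurston coordinates for $\SL$ webs in closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Wang parametrized the web basis of the $\SL$-skein algebra of a closed surface by a submonoid of a lattice. We construct coordinates of the same kind which are also compatible with multiplication: the leading term of a product of two basis webs is a power of $q^{1/3}$ times the web whose coordinates are the sum of theirs. Hence, over every commutative domain, the skein algebra degenerates to a monomial subalgebra of a quantum torus and has no zero divisors. At every complex root of unity we deduce the Unicity Theorem and compute the rank over the center. When the order of $q^2$ is not $2$ or $3$, we also determine the center.
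\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\BN=\{0,1,2,\dots\}$, the ring $R$ is a commutative domain with a chosen unit $q^{1/3}$, and $\Sigma=\Sigma_g$ is the closed oriented surface of genus $g\ge1$. We put $d=16g-16$ if $g\ge 2$ and $d=4$ if $g=1$.

\subsection{Background}

The $\SL$-skein algebra $\cS(\Sigma)$ is spanned by Kuperberg's webs \cite{Kup} in the thickened surface. It deforms the ring of functions on the $\SL$ character variety $X$ of $\Sigma$, which has dimension $d$ \cite{Sik}. By Sikora and Westbury \cite{SiW}, the set $B$ of non-elliptic web diagrams is a basis of $\cS(\Sigma)$.

On a punctured surface, an ideal triangulation provides coordinates for this basis \cite{FS,DS}. Their main strength is that they add up in the leading term of a product \cite{FS,Kim}. This shows that the skein algebra is a domain. It is also the tool with which Kim and Wang \cite{KW} found the center at roots of unity, computed the rank over it, and proved the Unicity Theorem. They left these problems open for closed surfaces, and conjectured that there the center comes from the Frobenius map. Ganev, Jordan and Safronov \cite{GJS} have a unicity theorem for closed surfaces, for an algebra defined by quantum Hamiltonian reduction rather than by webs.

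Sun and Wang \cite[Theorems 1.1 and 1.2]{SuW} recently constructed Dehn--Thurston coordinates on closed surfaces, in the form of a bijection $\kappa$ from $B$ to an explicit monoid $\Theta\subset\BZ^d$. Their theorem does not relate the addition of $\Theta$ to the product of $\cS(\Sigma)$, and they list the domain property and the center as questions for future work. We prove a parametrization theorem which does relate the two, and use it to answer these questions.

The model is the ${\rm SL}_2$ theory. There the domain property is due to Przytycki and Sikora \cite{PS}, and the results at roots of unity to Frohman, Kania-Bartoszynska and L\^e \cite{FKL1,FKL2}. The monomial degeneration is due to Bloomquist, Karuo and L\^e \cite{BKL}, who modify the twist coordinates piecewise linearly, as we do.

\subsection{Main results}

Let $g\ge2$. Fix a pants decomposition $C=C_1\cup\dots\cup C_r$, $r=3g-3$, and an embedded trivalent dual graph $\Gamma$. A \emph{side} is a boundary circle $c$ of one of the pairs of pants, and we call that pair of pants $P(c)$. There are $2r$ sides. We write $\bar c$ for the side glued to $c$. We write $c^+$ and $c^-$ for the next and the previous side of $P(c)$, in the cyclic order fixed in \S\ref{sub-adapted}.

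Let $\widetilde\Lambda$ be the group of integer tuples $(u_c,v_c,t_c;k_P,k'_P)$, indexed by the sides $c$ and the pairs of pants $P$. Put $n_c=u_c+v_{c^-}$, and let $\Lambda\subset\widetilde\Lambda$ be the subgroup defined by
\begin{equation}\label{eq-match}
 n_{\bar c}=v_c+u_{c^-}+k_{P(c)}+k'_{P(c)}\qquad\text{for all sides }c .
\end{equation}
It has rank $d$. It is embedded in $\BZ^d$ by the functions
\begin{equation}\label{eq-DT}
 n_c,\qquad t_c,\qquad t_P=k_P-k'_P,\qquad h_P=\sum_{P(c)=P}(v_c-u_c).
\end{equation}
Define
\begin{gather*}
 \Delta_c=\max\bigl(0,\,k_{P(c)},\,-u_c\bigr)+\max\bigl(0,\,-v_{\bar c},\,-v_{\bar c}-k'_{P(\bar c)}\bigr),\\
 \Xi=\{x\in\Lambda\mid \text{for all }c,\ n_c\ge0,\text{ and }t_c\ge\Delta_c\text{ if }n_c=0\}.
\end{gather*}
Since $\Delta_c$ is subadditive, $\Xi$ is a monoid. For $g=1$, let $C$ be one essential curve, with sides $c=1,2$. In this case let $\Lambda=\BZ^4$ have coordinates $n_1,n_2,t_1,t_2$, and define $\Xi$ by the same formula with $\Delta_c=0$.

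Our first main result is the following.

\begin{theorem}\label{thm-main}
Let $g\ge1$. There are a bijection $\Xi\to B$, $x\mapsto W_x$, a total order on $\Lambda$ compatible with addition, and a skew-symmetric bilinear form $\omega\colon\Lambda\times\Lambda\to\BZ$, all independent of $R$, with these properties.
\begin{enumerate}
\item $W_x$ has a diagram which meets $C$ minimally and has exactly $n_c(x)$ strands leaving $P(c)$ through $c$, for each side $c$.
\item For all $x,y\in\Xi$,
\[
 W_xW_y\in q^{\omega(x,y)/3}\,W_{x+y}+\sum_{z\in\Xi,\ z<x+y}R\,W_z .
\]
\item $\omega$ is the orthogonal sum of $g$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $d/2-g$ copies of $\left(\begin{smallmatrix}0&3\\-3&0\end{smallmatrix}\right)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Number the sides of $P$ so that $i^+=i+1$. The substitution
\[
(x_{11},x_{12},x_{21},x_{22},x_{31},x_{32},x_v,x_{v'})=(v_3,u_3,v_2,u_2,v_1,u_1,k_P,k'_P)
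\]
turns the linear formulas of \cite[\S6]{SuW} into ours. So in the coordinates \eqref{eq-DT}, $\Lambda$ is the lattice given by their congruences, and the piecewise linear map $t_c\mapsto t_c-\Delta_c$ is a bijection from $\Xi$ to $\Theta$. Thus Theorem~\ref{thm-main} contains a parametrization of $B$ by $\Theta$. We do not claim that it is normalized in the same way as $\kappa$. Our proofs use no result of \cite{SuW}.
\end{remark}

\begin{corollary}\label{cor-domain}
For every $R$ and every $g\ge1$, the algebra $\cS(\Sigma_g)$ is a domain. It has a $\Lambda$-filtration whose associated graded algebra is the subalgebra $\bigoplus_{x\in\Xi}R\,Z^x$ of the quantum torus with product $Z^xZ^y=q^{\omega(x,y)/3}Z^{x+y}$. If $q$ is not a root of unity, the center of $\cS(\Sigma_g)$ is $R$.
\end{corollary}

Now let $R=\BC$ and let $q^{1/3}$ be a root of unity. Let $N'$ be the order of $q^{2/3}$, and let $N=N'/\gcd(N',3)$ be the order of $q^2$. Put $\eta^{1/3}=q^{N^2/3}$, and indicate the parameter of a skein algebra by a subscript. Let $\cS^0$ denote the whole skein algebra if $3\nmid N'$, and the span of the webs with zero class in $H_1(\Sigma;\BZ/3)$ if $3\mid N'$. Our second main result extends the theorems of \cite{KW} to closed surfaces.

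\begin{theorem}\label{thm-root}
Let $g\ge1$, let $\mathcal Z$ be the center of $\cS_q(\Sigma_g)$, and put $M=\gcd(N',3)^g\,N^{d/2}$.
\begin{enumerate}
\item $\cS_q(\Sigma_g)$ is a finitely generated $\mathcal Z$-module of rank $M^2$.
\item Every irreducible representation has dimension at most $M$. Each point of a Zariski open dense subset of $\operatorname{MaxSpec}\mathcal Z$ is the central character of exactly one irreducible representation, and that representation has dimension $M$.
\item If $N\ne2,3$, the Frobenius map is an isomorphism $\cS^0_\eta(\Sigma_g)\to\mathcal Z$. Thus $\mathcal Z\cong\BC[X]$ if $3\nmid N'$, and $\mathcal Z\cong\BC[X]^{H^1(\Sigma_g;\BZ/3)}$ if $3\mid N'$.
\end{enumerate}
\end{theorem}

The restriction in (c) is the hypothesis of the threading formula in \cite{KLW}. We do not treat the center for $N=2,3$.

The proof starts by applying a high power of the Dehn twists along $C$. Every web then spirals around $C$ and can be described by diagrams in triangles. Stabilization by Dehn twists is used for ${\rm SL}_2$ in \cite{FKL1,FKL2}, and spiralling $\SL$ webs appear in \cite{IK,SuW}. We never need uniqueness of a normal position. Instead we distinguish the model diagrams by evaluating them on a degenerating family of flat connections, in the spirit of Charles and March\'e \cite{CM}.

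\section{The $\SL$-skein algebra}

In this section we fix conventions and prove two lemmas on intersection numbers. Until \S\ref{sec-root} we take $R=\BZ[q^{\pm1/3}]$ unless stated otherwise; Theorem~\ref{thm-main} for other rings follows by base change. The symbol $q^*$ stands for an unspecified integer power of $q^{1/3}$.

\subsection{Relations and the web basis}

A \emph{diagram} is a diagram of an oriented trivalent graph whose vertices are sinks or sources. Loops are allowed, and the framing is the blackboard framing. We use the relations of \cite{Kup,FS,SuW}. A crossing $X_\pm$ of sign $\pm$ satisfies
\begin{equation}\label{eq-cross}
 X_\pm=q^{\mp1/3}H+q^{\pm2/3}I .
\end{equation}
Here $I$ is the oriented smoothing. In $H$ the two incoming strands end at a sink, the two outgoing strands start at a source, and these vertices are joined by an edge. A trivial loop equals $q^2+1+q^{-2}$, a $2$-gon equals $-(q+q^{-1})$ times a strand, and a $4$-gon equals the sum of the two planar pairings of its legs. Trivial loops, $2$-gons and $4$-gons are the \emph{elliptic faces}. The product is superposition.

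A crossingless diagram without elliptic faces is \emph{non-elliptic}. These diagrams, up to isotopy and exchange of parallel loops, form the basis $B$ \cite{SiW}. The relations preserve the class of a diagram in $H_1(\Sigma;\BZ/3)$. Switching all crossings and inverting $q^{1/3}$ defines an anti-automorphism, the \emph{reflection}, which fixes every crossingless diagram.

A diagram has a \emph{value} on a flat $\SL$-connection. It is obtained by contracting the parallel transports along the edges with the determinant at each sink and its dual at each source, the legs being read counterclockwise. The value respects the relations at $q^{1/3}=1$ \cite{Sik}.

\subsection{Intersection numbers}

A \emph{multicurve} is a disjoint union of essential simple closed curves. Intersections with diagrams are always transverse and avoid vertices and crossings. For $W\in B$, let $i(\alpha,W)$ be the least value of $\#(\alpha'\cap W)$ over the multicurves $\alpha'$ isotopic to $\alpha$. It depends only on the unoriented graph underlying $W$, so it is well defined.

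\begin{lemma}\label{lem-mono}
If $W\in B$ occurs in the expansion of a diagram $D$, then $i(\alpha,W)\le\#(\alpha\cap D)$ for every multicurve $\alpha$.
\end{lemma}

\begin{proof}
We check that each reduction step can be made without increasing the number of intersections with $\alpha$. This is clear for crossings and trivial loops.

Let $U$ be a small disk neighborhood of a $2$-gon or $4$-gon. Identify $U$ with a round disk so that $\alpha\cap U$ consists of chords, and draw the new strands as chords. The legs divide $\partial U$ into intervals. A chord of $\alpha$ with both ends in one interval misses the new strands. A chord joining adjacent intervals meets the new strands once and the old diagram at least once. A chord joining opposite intervals of a $4$-gon meets the new strands at most twice and the old diagram at least twice.
\end{proof}

\begin{lemma}\label{lem-simul}
Let $\alpha,\beta$ be multicurves in minimal position whose components, taken together, are pairwise non-isotopic. Every $W\in B$ can be isotoped so that it avoids $\alpha\cap\beta$ and realizes both $i(\alpha,W)$ and $i(\beta,W)$.
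\end{lemma}

\begin{proof}
Choose $\alpha'$ and $\beta'$ in general position, isotopic to $\alpha$ and $\beta$ and realizing the two minima, with $\#(\alpha'\cap\beta')$ as small as possible. Suppose they form a bigon, and take an innermost one. Either side can be pushed across it, so by minimality the two sides meet $W$ equally often. Such a push then keeps both minima and lowers $\#(\alpha'\cap\beta')$, a contradiction.

So $\alpha'$ and $\beta'$ are in minimal position. A system of pairwise non-isotopic curves in minimal position, no three of which meet pairwise, is determined up to ambient isotopy by the isotopy classes of its members \cite[Lemma 2.9]{FM}. Hence one ambient isotopy takes $(\alpha',\beta')$ to $(\alpha,\beta)$.
\end{proof}

In particular, induction gives $i(C,W)=\sum_j i(C_j,W)$.

\section{Webs in a triangle}\label{sec-triangle}

In this section we develop the local calculus. It is a version of the reduced skein algebra of the triangle of Frohman and Sikora \cite{FS}, with the endpoints kept fixed so that diagrams can be glued.

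\subsection{Negligible elements}

A \emph{triangle} is a disk with three disjoint boundary intervals $e_1,e_2,e_3$, called \emph{gates}. Diagrams in it have their endpoints on the gates. A diagram is \emph{degenerate} if some embedded arc joining the two ends of a gate meets it in fewer points than that gate does. A linear combination of degenerate diagrams is \emph{negligible}. For diagrams with the same oriented endpoints, we write $D\doteq D'$ if $D-q^*D'$ is negligible modulo the skein relations.

Negligible elements remain negligible when a braid is attached to a gate, or when a rung is inserted between two adjacent, oppositely directed ends on a gate. The same holds when another diagram is laid above or below. To see this, first isotope the region between the gate and the arc into a thin collar, in which the other diagram consists of parallel strands.

\begin{lemma}\label{lem-braid}
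Let $D'$ be obtained from $D$ by attaching a braid to a gate.
\begin{enumerate}
\item Modulo negligible elements, a crossing $X_\pm$ of the braid may be replaced by $q^{\pm2/3}I$ if its strands pass the gate in the same direction, and by $q^{\mp1/3}H$ otherwise. In the second case $H$ is a rung.
\item If the braid preserves the sequence of directions along the gate, then $D'\doteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The omitted term of \eqref{eq-cross} is degenerate.

(b) By (a), up to $\doteq$ we may smooth the crossings of the first kind, and switch the others so that incoming strands lie above outgoing ones. The result is a superposition of two trivial braids which preserves the sequence of directions. Such a braid is trivial.
\end{proof}

\subsection{Stacks}

There are eight \emph{pieces}: the arcs $a_i$ from $e_i$ to $e_{i+1}$, the arcs $b_i$ from $e_{i+1}$ to $e_i$ (for $i\in\BZ/3$), and the sink $s$ and the source $o$, which are tripods with one leg on each gate. A \emph{stack} is a superposition of finitely many embedded pieces, one in each layer. It is \emph{pure} if it does not contain both a sink and a source.

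\begin{lemma}\label{lem-stack}
Let $S$ be a stack, possibly with braids attached to its gates. Let $S'$ be a stack with the same oriented endpoints, the same number of pieces of each kind, and the same vertical order of tripods. Then $S\doteq S'$.
\end{lemma}

\begin{proof}
An isotopy of one layer, with its endpoints sliding along the gates, changes a stack only by braids at the gates. By such an isotopy an arc can be made disjoint from the piece in an adjacent layer, and then the two layers can be exchanged. So we may order the layers as in $S'$ and move each onto the corresponding layer of $S'$. Now apply Lemma~\ref{lem-braid}(b).
\end{proof}

\begin{lemma}\label{lem-so}
A stack of one sink and one source can be drawn with a single crossing. Its $H$-resolution is $\doteq$ a stack with pieces $a_1,a_2,a_3$, and its smoothing is $\doteq$ a stack with pieces $b_1,b_2,b_3$.
\end{lemma}

\begin{proof}
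Let $s_i$ and $o_i$ be the endpoints of the two tripods on $e_i$, placed in the cyclic order $s_1,o_1,o_2,s_2,s_3,o_3$. Put the source between the first two legs of the sink, so that the only crossing is between the legs ending at $s_1$ and $o_3$.

The smoothing consists of an arc $s_1\to o_3$ and a tree with a rung between $o_2$ and $s_2$. Replace the rung by a crossing, using Lemma~\ref{lem-braid}(a). This gives the arcs $s_1\to o_3$, $s_2\to o_1$ and $s_3\to o_2$.

The $H$-resolution has a rung between $s_1$ and $o_1$ and a rung between $s_3$ and $o_3$. Replacing both by crossings gives the arcs $s_1\to o_2$, $s_2\to o_3$ and $s_3\to o_1$. In each case the signs of the new crossings are free, and we choose them so as to obtain a stack.
\end{proof}

We use the following classification \cite[Proposition 25]{DS}; see also \cite{Kup,FS}. A non-elliptic, non-degenerate diagram in a triangle with no rung at a gate is a disjoint union of arcs $a_i,b_i$ and at most one honeycomb. The honeycomb of size $p$ has $p^2$ vertices and $p$ endpoints on each gate, and its ends are all incoming or all outgoing.

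\begin{proposition}\label{prop-triangle}
Every non-elliptic, non-degenerate diagram in a triangle is $\doteq$ a pure stack.
\end{proposition}

\begin{proof}
First consider the incoming honeycomb of size $p$. By the classification it is the only non-elliptic, non-degenerate diagram with its endpoints, since arcs and rungs have outgoing ends. Reducing elliptic faces never adds vertices. So every crossingless diagram with these endpoints and fewer than $p^2$ vertices is negligible.

Draw a stack $S$ of $p$ sinks as generic translates of one tripod, so that any two cross once. Let $S_H$ be the result of $H$-resolving all crossings. It has $p+2\binom p2=p^2$ vertices and no loops, and all other resolutions have fewer vertices. Hence $S\doteq S_H$, and $S_H$ is either the honeycomb or negligible.

To exclude the second case, put $q^{1/3}=1$ and insert the $i$-th standard basis vector of $\BC^3$ at every endpoint on $e_i$. Then $S$ has value $\pm1$. A degenerate diagram has value $0$, because $\operatorname{Sym}^p\BC^3$ does not occur in a tensor product of fewer than $p$ copies of $\BC^3$ or its dual. So the honeycomb is $\doteq S$. Outgoing honeycombs are treated in the same way.

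Disjoint arcs can be added as further layers. This proves the claim for diagrams with no rung at a gate. In general, remove such a rung; the remaining diagram is non-elliptic and non-degenerate, so by induction it is $\doteq$ a pure stack. Put the rung back and replace it by a crossing, with the sign prescribed by the order of the two layers involved.
\end{proof}

\section{Twisting along a pants decomposition}\label{sec-twist}

In this section we define a filtration of $\cS(\Sigma)$ by counting intersections after many Dehn twists. We assume $g\ge2$ until \S\ref{sub-torus}.

\subsection{Adapted diagrams}\label{sub-adapted}

Let $F$ be a regular neighborhood of $\Gamma$ and let $\gamma=\partial F$. The multicurve $\gamma$ meets each pair of pants in three arcs, the \emph{seams}. They cut it into a \emph{front} hexagon, contained in $F$, and a \emph{back} hexagon. In particular $C$ and $\gamma$ are in minimal position. Both $F$ and its complement are connected of negative Euler characteristic, and every component of $\gamma$ meets $C$. Hence Lemma~\ref{lem-simul} applies to $C$ and $\gamma$.

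Choose disjoint collars $(\mathbb R/\BZ)\times[-1,1]$ of the curves $C_j$. We use positively oriented coordinates $(\phi,\rho)$ in which $C_j=\{\rho=0\}$ and $F=\{0\le\phi\le\frac12\}$. Let $\tau$ be the homeomorphism given by $(\phi,\rho)\mapsto(\phi+\rho+1,\rho)$ on each collar and by the identity elsewhere. It twists twice along every $C_j$. It acts on $\cS(\Sigma)$ by an algebra automorphism which permutes $B$.

The \emph{band} of $C_j$ is the parallelogram swept out by the segments from $(0,-\frac\sigma4)$ to $(\frac12,\frac{1-\sigma}4)$, for $0\le\sigma\le1$. The segments with $0<\sigma<1$ are its \emph{leaves}. On each side $c$ of $C_j$, one end of the band lies on a seam, which we call $e_c$. Since all collars are positively oriented, $c\mapsto e_c$ is a bijection from sides to seams. We define $c^+$ by requiring that $e_c$ and $e_{c^+}$ be the two seams ending on $c$, and we let $c\mapsto c^-$ be the inverse permutation.

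Let $T_P$ be the front hexagon of $P$ with the bands removed. It is a triangle, whose gates are the parts of the seams outside the bands. Let $T'_P$ be the back hexagon, viewed as a triangle whose gates are the whole seams.

\begin{definition}
The \emph{size} of a diagram $D$ in $\Sigma$ is $|D|=(\#(D\cap C),\#(D\cap\gamma))$. We call $D$ \emph{adapted} if it is a union of leaves of bands and of diagrams in the triangles $T_P$ and $T'_P$.
\end{definition}

A superposition of adapted diagrams in general position is adapted, and the sizes add.

\begin{lemma}\label{lem-adapt}
If $|D|=(n,m)$, then $\tau D$ is isotopic in $\Sigma$ to an adapted diagram of size $(n,m+4n)$.
\end{lemma}

\begin{proof}
Without changing the size, assume that $D$ meets each collar in segments $\{\sigma\}\times[-1,1]$ with $\sigma\in(0,1)\setminus\{\frac12\}$. Replace the image of this segment under $\tau$ by the projection of the polygonal path
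\[
 (\sigma,-1)\to\bigl(1,-\tfrac\sigma4\bigr)\to\bigl(\tfrac32,\tfrac{1-\sigma}4\bigr)\to(\sigma+2,1).
\]
These paths and their integer translates are pairwise disjoint, so the replacement is realized by an isotopy of the collar relative to its boundary. Each path meets the band in one leaf and meets $C_j$ only there. It crosses $\gamma$ four times, because $\phi$ increases monotonically by $2$.
\end{proof}

\subsection{The stable degree}

For $W\in B$, put $n(W)=i(C,W)$.

\begin{lemma}\label{lem-stable}
The sequence $i(\gamma,\tau^LW)-4L\,n(W)$, $L\in\BN$, is non-increasing and eventually constant.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem-simul} and \ref{lem-adapt} give $i(\gamma,\tau W)\le i(\gamma,W)+4n(W)$, and $n(\tau W)=n(W)$. It remains to bound the sequence from below.

Let $L\ge1$, and let $\beta$ be the image under $\tau^{-L}$ of a close parallel copy of $\gamma$. In each collar $\beta$ consists of two helices, and each helix meets each of the two arcs of $\gamma$ in $2L$ points. So $\#(\beta\cap\gamma)=8Lr$. For components $\gamma',\gamma''$ of $\gamma$, \cite[Proposition 3.4]{FM} gives
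\[
 i(\tau^{-L}\gamma',\gamma'')=2L\sum_j i(\gamma',C_j)\,i(\gamma'',C_j).
\]
These numbers add up to $8Lr$, so $\beta$ and $\gamma$ are in minimal position. Every component of $\beta$ meets $\gamma$, so Lemma~\ref{lem-simul} applies. Place $W$ so that it meets both $\beta$ and $\gamma$ minimally.

In the collar of $C_j$, pair the two helices with the two arcs of $\gamma$. Between consecutive intersection points of a helix with its partner, the two form a simple closed curve isotopic to $C_j$. We obtain $4L-2$ such curves inside $\beta\cup\gamma$, no two of which share an arc. Therefore
\[
 i(\gamma,\tau^LW)+i(\gamma,W)\ge(4L-2)\sum_j i(C_j,W)=(4L-2)\,n(W).\qedhere
\]
\end{proof}

Let $m(W)\in\BZ$ be the limit of this sequence. We call $\delta(W)=(n(W),m(W))$ the \emph{stable degree} of $W$. Order $\BZ^2$ lexicographically. Let $\cS_{\le\delta}$ and $\cS_{<\delta}$ be the spans of the basis webs of stable degree $\le\delta$ and $<\delta$. By definition $\delta(\tau W)=\delta(W)+(0,4n(W))$, so $\tau$ acts on degrees by an order-preserving automorphism of $\BZ^2$.

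\begin{proposition}\label{prop-filt}
\leavevmode
\begin{enumerate}
\item Every diagram $D$ lies in $\cS_{\le|D|}$.
\item If $D$ is adapted and its part in some triangle is degenerate, then $D\in\cS_{<|D|}$.
\item For $W\in B$ and all large $L$, the web $\tau^LW$ has a non-elliptic adapted diagram of size $\delta(\tau^LW)$.
\item $\cS_{\le\delta}\,\cS_{\le\delta'}\subset\cS_{\le\delta+\delta'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lem-mono}, since $m(W)\le i(\gamma,W)$. For (b), replace the gate in $\gamma$ by the arc with fewer intersections, and apply Lemma~\ref{lem-mono} to this isotopic multicurve.

For (c), suppose that the sequence of Lemma~\ref{lem-stable} is constant from $L-1$ on. By Lemma~\ref{lem-simul}, the web $\tau^{L-1}W$ has a non-elliptic diagram of size $\delta(\tau^{L-1}W)$. Apply Lemma~\ref{lem-adapt} to it.

For (d), it suffices to multiply two basis webs, and we may first apply $\tau^L$ to both. The claim then follows from (c) and (a).
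\end{proof}

For adapted diagrams of the same size $\delta$, we write $D\doteq D'$ if $D-q^*D'\in\cS_{<\delta}$. By (b), a relation $\doteq$ in one triangle gives a relation $\doteq$ in $\Sigma$.

\section{Standard diagrams}\label{sec-standard}

In this section we label the adapted diagrams built from stacks by points of $\Lambda$, and prove that diagrams with different labels are independent.

\subsection{Labels}

An adapted diagram is \emph{stacked} if its part in every triangle is a stack, and \emph{standard} if all these stacks are pure. Let $a_c$ and $b_c$ count the arcs in $T_{P(c)}$ from $e_c$ to $e_{c^+}$ and from $e_{c^+}$ to $e_c$. Let $s_P$ and $o_P$ count the sinks and sources in $T_P$. Primed letters count the same pieces in $T'_P$. The \emph{label} of the diagram is the point of $\widetilde\Lambda$ given, with $P=P(c)$, by
\begin{equation}\label{eq-label}
\begin{gathered}
 u_c=b'_c-a_c-s_P,\qquad v_c=a'_c-b_c+o'_P,\qquad t_c=a_c+s_P+b_{\bar c},\\
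 k_P=s_P-o_P,\qquad k'_P=s'_P-o'_P .
\end{gathered}
\end{equation}

These formulas also assign a vector $[\pi]\in\widetilde\Lambda$ to each single piece $\pi$. Let $\ell_c\in\Lambda$ have $t_c=1$ and all other entries $0$. Let $\psi=\sum_c(v_c-u_c)$. Direct substitution gives
\begin{equation}\label{eq-loops}
 [a_c]+[b'_c]=[b_{\bar c}]+[a'_{\bar c}]=\ell_c .
\end{equation}
In every triangle $T$, front or back, it also gives
\begin{equation}\label{eq-theta}
 [s]+[o]=\sum_i[a_i],\qquad \psi(\theta_T)=6,\quad\text{where }\theta_T=\sum_i[a_i]-\sum_i[b_i].
\end{equation}
Finally, for $x\in\Lambda$ put
\[
 \delta(x)=\Bigl(\sum_c n_c,\ 2\sum_c(u_c+v_c+t_c)+3\sum_Pk'_P\Bigr),\qquad \tau x=x+2\sum_c n_c\ell_c,
\]
and let $\Xi^+=\{x\in\Lambda\mid n_c\ge0\text{ and }t_c\ge\Delta_c\text{ for all }c\}$. Since $\Delta_c$ does not involve the twist coordinates,
\begin{equation}\label{eq-union}
 x\in\Xi\iff\tau^Lx\in\Xi^+\text{ for all large }L .
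\end{equation}

\begin{lemma}\label{lem-label}
The label $x$ of a stacked diagram $D$ lies in $\Lambda$. We have $|D|=\delta(x)$, and exactly $n_c$ strands of $D$ leave $P(c)$ through $c$. The labels of standard diagrams are precisely the points of $\Xi^+$.
\end{lemma}

\begin{proof}
The strands leaving $P$ through $c$ are those which leave $T'_P$ through $e_c$ and do not enter $T_P$. Their number is
\[
 (a'_{c^-}+b'_c+o'_P)-(a_c+b_{c^-}+s_P)=u_c+v_{c^-}.
\]
Similarly, the number of strands entering $P$ through $c$ is
\[
 (a'_c+b'_{c^-}+s'_P)-(a_{c^-}+b_c+o_P)=v_c+u_{c^-}+k_P+k'_P .
\]
So non-negative multiplicities come from a stacked diagram if and only if their label satisfies \eqref{eq-match} and $n_c\ge0$. Counting endpoints in the back triangles gives
\[
\#(D\cap\gamma)=2\sum_c(a'_c+b'_c)+3\sum_P(s'_P+o'_P),
\]
which is the second entry of $\delta(x)$.

For pure stacks, $s_P=\max(0,k_P)$ and $o'_P=\max(0,-k'_P)$. Once $u,v,k,k'$ are fixed, the free parameters are the $a_c$ and $b_c$. The conditions $a_c,b'_c\ge0$ say that $a_c+s_P\ge\max(0,k_P,-u_c)$. The conditions $b_c,a'_c\ge0$ say that $b_c\ge\max(0,-v_c,-v_c-k'_P)$. Each parameter enters exactly one twist coordinate, so the possible twists are exactly those with $t_c\ge\Delta_c$.
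\end{proof}

For each $x\in\Xi^+$, choose a standard diagram $E_x$ with label $x$.

\begin{lemma}\label{lem-standard}
Let $D$ be a stacked diagram with label $x$.
\begin{enumerate}
\item If $D$ is standard, then $D\doteq E_x$.
\item If $D$ is standard, then $\tau D$ is isotopic to a standard diagram with label $\tau x$.
\item In general $x\in\Xi^+$. Modulo $\cS_{<\delta(x)}$, the diagram $D$ equals $q^*E_x$ plus a linear combination of diagrams $E_y$ with $\delta(y)=\delta(x)$ and $\psi(y)<\psi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $D$ and $E_x$ have the same multiplicities. In each band and at each front gate of $D$, insert a braid followed by its inverse, so that the sequence of directions between the two is that of $E_x$. Push the two braids into the two adjacent triangles. Lemma~\ref{lem-stack}, applied in every triangle, gives $D\doteq E_x$.

In general, let $\lambda'_c$ and $\lambda''_c$ be the standard loops with pieces $a_c,b'_c$ and $b_{\bar c},a'_{\bar c}$, respectively. They lie on the two sides of a pants curve and are isotopic as oriented curves. Each kind of arc belongs to exactly one of these $4r$ loops. By \eqref{eq-label}, the multiplicities of $D$ and $E_x$ differ by an integer combination of the differences $\lambda'_c-\lambda''_c$. Their entrywise minimum is therefore obtained from either one by removing such loops, and is realized by a standard diagram $D_0$. By the first case, both $D$ and $E_x$ are $\doteq$ the product of $D_0$ with loops $\lambda'_c$ or $\lambda''_c$, and for each $c$ the number of loops is the same. These two products are equal.

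(b) Each strand in a band acquires one more turn on each side of the pants curve. The new turns consist of arcs nested at the corners of the triangles, disjoint from the old pieces. A strand leaving through $c$ contributes the arcs $a_c,b'_c,b_{\bar c},a'_{\bar c}$. By \eqref{eq-loops}, it adds $2\ell_c$ to the label.

(c) If a stack is not pure, use Lemma~\ref{lem-stack} to bring a sink and a source into adjacent layers, in the position of Lemma~\ref{lem-so} up to braids at the gates. By these two lemmas and \eqref{eq-cross}, we get $D\equiv q^*D_a+q^*D_b$ modulo $\cS_{<\delta(x)}$. Here $D_a$ and $D_b$ are stacked, and the pair has been replaced by $a_1,a_2,a_3$ and by $b_1,b_2,b_3$, respectively. By \eqref{eq-theta}, their labels are $x$ and $x-\theta_T$. Induction on the number of tripods and part (a) complete the proof.
\end{proof}

\subsection{Linear independence}

\begin{proposition}\label{prop-indep}
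Let $D_1,\dots,D_l$ be standard diagrams of the same size $\delta$, with distinct labels.
\begin{enumerate}
\item Let $R=\BC$ and $q^{1/3}=1$. If the numbers $\mu_i$ are not all zero and $w\in\cS_{<\delta}$, then $\sum\mu_iD_i+w$ has nonzero value on some flat $\SL(\BC)$-connection.
\item Over $\BZ[q^{\pm1/3}]$, the $D_i$ are linearly independent modulo $\cS_{<\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $\cS_{\le\delta}/\cS_{<\delta}$ is free. So a nontrivial relation in (b) can be divided by a power of $q^{1/3}-1$ until it stays nontrivial at $q^{1/3}=1$. Thus (b) follows from (a).

To prove (a), apply a high power of $\tau$. By Lemma~\ref{lem-standard}(b) and Proposition~\ref{prop-filt}(c), we may assume that $w$ is a combination of adapted diagrams of size less than $\delta=(n,m)$. Fix a character $\chi\colon\widetilde\Lambda\to\BC^\times$. We construct a family of flat connections which are trivialized over every hexagon.

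\smallskip\noindent\emph{Step 1: transport across the seams.}
Introduce parameters $z_c$ near $1$. For each $P$, choose column vectors $p_c\in\BC^3$, indexed by its sides, with determinant $\chi[s_P]$. Define row vectors $f_c$ by
\[
 f_cp_c=0,\qquad f_{c^+}p_c=z_c\,\chi[a_c],\qquad f_cp_{c^+}=\chi[b_c].
\]
Define $p'_c$ and $f'_c$ in the same way from the primed pieces, without the factors $z_c$.

Since $f_cp_c=0$ and both vectors are nonzero, there is $A_c\in\SL(\BC)$ with third column $p_c$ whose inverse has first row $f_c$. We may choose it holomorphically in $z$. Similarly, choose $A'_c$ with first column $p'_c$ whose inverse has third row $f'_c$. Let the transport across $e_c$ from front to back be
\[
G_c=A'_c\operatorname{diag}(\ve^{-1},1,\ve)A_c^{-1}.
\]
Then $\ve G_c^{\pm1}$ are holomorphic at $\ve=0$, and
\begin{equation}\label{eq-G}
 \ve G_c\equiv p'_cf_c,\qquad \ve G_c^{-1}\equiv p_cf'_c\pmod\ve .
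\end{equation}

\smallskip\noindent\emph{Step 2: matching the boundary monodromies.}
The monodromy of $\lambda'_c$, based in the front hexagon, is $M_c=G_c^{-1}G_{c^+}$. By \eqref{eq-G},
\begin{equation}\label{eq-M}
 \ve^2M_c\equiv\chi[b'_c]\,p_cf_{c^+},\qquad \ve^2M_c^{-1}\equiv\chi[a'_c]\,p_{c^+}f_c\pmod\ve .
\end{equation}
By \eqref{eq-loops}, the holomorphic function $\ve^2(\tr M_c-\tr M_{\bar c}^{-1})$ equals $(z_c-1)\chi(\ell_c)$ at $\ve=0$. The implicit function theorem gives functions $z_c(\ve)$, with $z_c(0)=1$, for which all these $2r$ functions vanish. Substitute them. The equations for $c$ and $\bar c$ then say that $M_c$ and $M_{\bar c}^{-1}$ have the same characteristic polynomial.

Let $\cO$ be the ring of holomorphic germs at $\ve=0$. Each matrix on the right of \eqref{eq-M} has rank one and nonzero trace, hence a simple nonzero eigenvalue. So $M_c$ has an eigenvalue of order $\ve^{-2}$ and one of order $\ve^2$. Their spectral projectors have entries in $\cO$, and reduce modulo $\ve$ to nonzero multiples of $p_cf_{c^+}$ and $p_{c^+}f_c$. The third projector is the complement of these two, so it also has entries in $\cO$.

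Choose one side $c$ of each pants curve. By what we have just shown, there are $Q,\bar Q\in\SL(\cO)$ such that $Q^{-1}M_cQ=\bar Q^{-1}M_{\bar c}^{-1}\bar Q$ is diagonal, with entries of orders $\ve^{-2},1,\ve^2$.

\smallskip\noindent\emph{Step 3: transport across the pants curves.}
Take one new variable $y_c$ of degree one for each side. Let the transport from $c$ to $\bar c$ inside $F$ be
\[
 Y_c=\bar Q\operatorname{diag}(y_c,\ y_{\bar c}/y_c,\ 1/y_{\bar c})\,Q^{-1},
\]
and put $Y_{\bar c}=Y_c^{-1}$. Then $Y_cM_c=M_{\bar c}^{-1}Y_c$. This says that the monodromy around the arc $C_j\setminus F$ is trivial, so our data define a flat connection on $\Sigma$.

For either side $c$, the matrix $Y_c$ has $y$-degree at most one and coefficients in $\cO$. Its part of degree one reduces modulo $\ve$ to a nonzero multiple of $y_c\,p_{\bar c^+}f_{c^+}$. Hence the transport $G_{\bar c}Y_cG_c^{-1}$ along a leaf, from one back triangle to the other, has part of degree one equal to
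\begin{equation}\label{eq-band}
 \ve^{-2}y_c\bigl(\xi_c\,p'_{\bar c}f'_c+O(\ve)\bigr).
\end{equation}
The constant $\xi_c$ is a nonzero multiple of $(f_{\bar c}p_{\bar c^+})(f_{c^+}p_c)$, so it is nonzero.

\smallskip\noindent\emph{Step 4: leading coefficients.}
The value of an adapted diagram of size $(n',m')$ is a Laurent polynomial in $y$ of degree at most $n'$, with coefficients in $\ve^{-m'}\cO$. Extract the part of $y$-degree $n$, and in it the coefficient of $\ve^{-m}$. This operation kills $w$.

For a standard diagram of size $\delta$, by \eqref{eq-G} and \eqref{eq-band}, it gives $\prod_c(\xi_cy_c)^{n_c}$ times the product of the values of the pieces. Here the vector $p_c$ or $p'_c$ is inserted at each incoming end and $f_c$ or $f'_c$ at each outgoing end, with $z=1$. An arc or a sink $\pi$ has value $\pm\chi[\pi]$. The matrix $(f_ip_j)$ of a triangle $T$ has zero diagonal, so by \eqref{eq-theta} a source has value
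\[
 \pm\frac{\det(f_ip_j)}{\chi[s]}=\pm\frac{\prod_i\chi[a_i]+\prod_i\chi[b_i]}{\chi[s]}=\pm\chi[o]\bigl(1+\chi(-\theta_T)\bigr).
\]
Let $x_i$ be the label of $D_i$, and let $o_{i,T}$ be its number of sources in $T$. The product of the values of its pieces is
\[
 \Phi_i(\chi)=\pm\chi(x_i)\prod_T\bigl(1+\chi(-\theta_T)\bigr)^{o_{i,T}},
\]
with a sign independent of $\chi$.

Suppose that $\sum\mu_iD_i+w$ vanishes on all flat connections, in particular on ours for small $\ve\ne0$ and all $y$. Comparing monomials in $y$ gives $\sum\mu_i\Phi_i(\chi)=0$, where the sum runs over the $i$ with any prescribed vector $(n_c)$. This holds for all $\chi$, so it is an identity in the group algebra $\BC[\widetilde\Lambda]$. There $\Phi_i$ is $\pm x_i$ plus terms with smaller $\psi$, and the $x_i$ are distinct. So the $\Phi_i$ are linearly independent and all $\mu_i$ vanish, a contradiction.
\end{proof}

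\section{Multiplicative coordinates on closed surfaces}

In this section we prove Theorem~\ref{thm-main} and Corollary~\ref{cor-domain}. We treat $g\ge2$ first, then the torus, and finally the form $\omega$.

\subsection{Genus at least two}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a) and (b) for $g\ge2$]
\leavevmode

\smallskip\noindent\emph{The coordinates.}
Let $W\in B$. For large $L$, take the adapted diagram of $\tau^LW$ given by Proposition~\ref{prop-filt}(c). Its size equals its stable degree, so by Proposition~\ref{prop-filt}(b) its parts in the triangles are non-degenerate. They are also non-elliptic. Proposition~\ref{prop-triangle} and Lemma~\ref{lem-standard}(a) give
\begin{equation}\label{eq-coord}
 \tau^LW\doteq E_y\qquad\text{for some }y\in\Xi^+ .
\end{equation}
The point $y$ is unique by Proposition~\ref{prop-indep}(b). By Lemma~\ref{lem-standard}(a) and (b), the point $\nu(W)=\tau^{-L}y$ does not depend on $L$. It lies in $\Xi$ by \eqref{eq-union}. Moreover $\nu(\tau W)=\tau\nu(W)$ and $\delta(\nu(W))=\delta(W)$.

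The passage to a standard diagram did not change the strands in the bands. So Lemma~\ref{lem-label} gives property (a) for $\tau^LW$, and hence for $W$.

\smallskip\noindent\emph{Injectivity.}
If $\nu(W)=\nu(W')$, then for large $L$ the element $\tau^LW-q^*\tau^LW'$ is a combination of basis webs of smaller stable degree. As $B$ is a basis, $W=W'$.

\smallskip\noindent\emph{Surjectivity.}
The image of $\nu$ is invariant under $\tau^{\pm1}$, so it suffices to consider $x\in\Xi^+$. Modulo $\cS_{<\delta(x)}$, write $E_x$ as a combination of basis webs $W^{(i)}$ of stable degree $\delta(x)$. Apply $\tau^L$ with $L$ large. Modulo lower degree, $E_{\tau^Lx}$ becomes a combination of the $E_{\tau^L\nu(W^{(i)})}$. By Proposition~\ref{prop-indep}(b), $x=\nu(W^{(i)})$ for some $i$.

We put $W_x=\nu^{-1}(x)$. Applying $\tau^{-L}$ to \eqref{eq-coord} and using Lemma~\ref{lem-standard} gives
\begin{equation}\label{eq-WE}
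 W_x\equiv q^*E_x\pmod{\cS_{<\delta(x)}}\qquad\text{for all }x\in\Xi^+ .
\end{equation}

\smallskip\noindent\emph{The product.}
Order $\Lambda$ by comparing first $\delta$, then $\psi$, and then the coordinates lexicographically. Let $x,y\in\Xi^+$. The diagram $E_xE_y$ is stacked, with label $x+y$. By \eqref{eq-WE}, Proposition~\ref{prop-filt}(d) and Lemma~\ref{lem-standard}(c),
\[
 W_xW_y=q^*W_{x+y}+\bigl(\text{terms }W_z\text{ with }(\delta,\psi)(z)<(\delta,\psi)(x+y)\bigr).
\]
This statement is invariant under $\tau^{\pm1}$, because $\tau$ fixes $\psi$ and preserves the order of stable degrees. By \eqref{eq-union} it holds for all $x,y\in\Xi$.

Write the leading coefficient as $q^{\omega(x,y)/3}$. The reflection gives $\omega(y,x)=-\omega(x,y)$. Hence $W_xW_y$ and $q^{2\omega(x,y)/3}W_yW_x$ have the same leading term. Moving $W_y$ past $W_xW_{x'}$ one factor at a time shows that $\omega(x+x',y)=\omega(x,y)+\omega(x',y)$.

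Finally, $\Xi^+$ generates the group $\Lambda$. Indeed, every point of $\Lambda$ is moved into $\Xi^+$ by adding a large multiple of the point with all $u_c=v_c=t_c=1$ and $k_P=k'_P=0$. So $\omega$ extends to a skew-symmetric bilinear form on $\Lambda$.
\end{proof}

\subsection{The torus}\label{sub-torus}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a) and (b) for $g=1$]
Let $\Gamma$ be a simple closed curve meeting $C$ once. Define $F$, $\gamma$, $\tau$ and the band as in \S\ref{sub-adapted}, and extend $\phi$ to a circle-valued coordinate on the torus with $\gamma=\{\phi=0\}\cup\{\phi=\frac12\}$. Now $P$ is an annulus with sides $1$ and $2$, and $T_P$ and $T'_P$ have two gates each.

The two components of $\gamma$ are parallel. Wherever Lemma~\ref{lem-simul} was applied to $\gamma$, we apply it to one component and take a close parallel copy. In Lemma~\ref{lem-stable} one component yields $2L-1$ curves, and doubling gives the same inequality. So the results of \S\ref{sec-twist} hold.

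A non-elliptic, non-degenerate diagram in a disk with two gates is a ladder, that is, a family of parallel arcs with rungs inserted \cite{DS}. So Lemma~\ref{lem-stack} and Proposition~\ref{prop-triangle} hold, the only pieces being the two directed arcs between the gates. Label a standard diagram by the numbers $n_c$ of strands leaving through $c$ and the numbers $t_c$ of arcs in $T_P$ starting on $e_c$. Then $T'_P$ contains $n_c+t_c$ arcs ending on $e_c$. Hence the label determines all multiplicities, and $\Xi^+=\BN^4$. The size is $\delta(x)=(\sum n_c,\,2\sum(n_c+t_c))$, and $\tau$ adds $2n_c$ to $t_c$. Lemma~\ref{lem-standard} follows as before, with $\psi=0$.

For Proposition~\ref{prop-indep}, use the abelian flat connection with transport $\operatorname{diag}(y_1,y_2/y_1,1/y_2)$ across $C$ in the direction of increasing $\rho$, and $\operatorname{diag}(z_1,z_2/z_1,1/z_2)$ across $\gamma$ in the direction of increasing $\phi$. Let side $1$ be $\{\rho<0\}$. A diagram of size $(n,m)$ has a value of $y$-degree at most $n$ and $z$-degree at most $m$. A standard diagram is a link on each component of which $\phi$ may be taken monotone. So the part of its value of bidegree $(n,m)$ is $\prod_cy_c^{n_c}z_c^{2(n_c+t_c)}$, and these monomials are distinct for distinct labels.

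The proof for $g\ge2$ now applies without further change.
\end{proof}

\subsection{The skew-symmetric form}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
\leavevmode

\smallskip\noindent\emph{Step 1: reduction modulo $3$.}
The map sending $x$ to the class of $W_x$ is additive by part (b). It extends to a homomorphism $\Lambda\to H_1(\Sigma;\BZ/3)$, which is onto because essential simple closed curves belong to $B$. In \eqref{eq-cross}, both exponents of $q^{1/3}$ are congruent to $\mp1$ modulo $3$. The other relations involve only integer powers of $q$. So $\omega$ is congruent modulo $3$ to the pullback of the intersection form, up to sign. In particular $\omega$ has rank $2g$ modulo $3$.

\smallskip\noindent\emph{Step 2: the pants curves.}
We claim that
\begin{equation}\label{eq-omega}
 \omega(\ell_c,x)=\pm(2n_c+n_{\bar c}),
\end{equation}
with a sign independent of $x$. It suffices to treat $x\in\Xi^+$. Draw the standard loop with label $\ell_c$ close to $c$. It meets $E_x$ only where it crosses the $n_c+n_{\bar c}$ strands coming from the band, and these crossings form a braid at the gate $e_c$ of $T'_P$. Of those strands, $n_c$ pass the gate in the same direction as the loop. The other $n_{\bar c}$ pass in the opposite direction and give crossings of the opposite sign. By Lemma~\ref{lem-braid}(a), switching all the crossings multiplies the leading term by $q^{\pm(4n_c+2n_{\bar c})/3}$. This proves \eqref{eq-omega}.

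For $g=1$, formula \eqref{eq-omega} shows that the Pfaffian of $\omega$ is $\pm3$, which proves (c). Assume from now on that $g\ge2$.

\smallskip\noindent\emph{Step 3: the pairs of pants.}
Let $\Lambda_0$ be spanned by the $\ell_c$, and let $\Lambda_1=\{x\in\Lambda\mid n_c=0\text{ for all }c\}$. By \eqref{eq-omega} they are orthogonal. On $\Lambda_1$, the equations \eqref{eq-match} say that $k'_P=-k_P$ and that $u_c=-v_c$ depends only on $P(c)$. So $\Lambda_1/\Lambda_0$ has two integer coordinates $(k_P,u)$ for each $P$.

Let $\vartheta_P^+$ be the theta graph with a sink in $T_P$ and a source in $T'_P$, and let $\vartheta^-_P$ be its reverse. Their labels have $(k_P,u)=(1,-1)$ and $(-1,0)$. As $P$ varies they form a basis of $\Lambda_1/\Lambda_0$. Theta graphs in different pairs of pants commute.

Draw $\vartheta^+_P\vartheta^-_P$ with the picture of Lemma~\ref{lem-so} in front, and with its mirror image, orientations reversed, at the back. There are two crossings, of opposite signs. At the back the roles of the arcs $a_i$ and $b_i$ in that lemma are exchanged. So the leading term comes only from the $H$-resolution in front together with the smoothing at the back. By \eqref{eq-cross}, this resolution has coefficient $q^{\mp1/3}q^{\mp2/3}=q^{\mp1}$. The resolved diagram has leading coefficient $q^*$, and it is fixed by the reflection, so that coefficient is $1$. Hence $\omega=\pm3$ on the labels of $\vartheta_P^+$ and $\vartheta^-_P$. The Pfaffian on $\Lambda_1/\Lambda_0$ is therefore $\pm3^{2g-2}$.

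\smallskip\noindent\emph{Step 4: the Pfaffian.}
Given integers $n_c$, the equations $n_c=u_c+v_{c^-}$ and \eqref{eq-match} for one $P$ prescribe the sums of consecutive unknowns around a $6$-cycle. They are solvable in integers exactly when $\sum_{P(c)=P}(n_{\bar c}-n_c)=3(k_P+k'_P)$. So $\Lambda/\Lambda_1$ is the sublattice of $\BZ^{2r}$ on which all these sums vanish modulo $3$. The incidence matrix of the connected graph $\Gamma$ has rank $2g-3$ modulo $3$, so the index is $3^{2g-3}$.

By \eqref{eq-omega}, the pairing of $\Lambda_0$ with $\Lambda/\Lambda_1$ has determinant $\pm3^r\cdot3^{2g-3}$. The Pfaffian of $\omega$ is thus
\[
 \pm3^{3g-3}\cdot3^{2g-3}\cdot3^{2g-2}=\pm3^{7g-8}.
\]
The skew normal form of $\omega$ has $8g-8$ blocks. By Step 1, exactly $7g-8$ of them are divisible by $3$. Hence these blocks have entry $3$ and the other $g$ have entry $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-domain}]
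For $w\ne0$, let $\deg w$ be the largest $x$ such that $W_x$ occurs in $w$. If its coefficient is $\mu$, call $\mu Z^x$ the \emph{leading term} of $w$. By Theorem~\ref{thm-main}(b), leading terms multiply as in the quantum torus. This gives the first two assertions.

If $w\ne0$ is central, then $q^{2\omega(\deg w,y)/3}=1$ for all $y$. When $q$ is not a root of unity, this forces $\deg w=0$, since $\omega$ is non-degenerate. The web $W_0$ is empty. Subtracting the scalar leading term from $w$ leaves a central element which cannot have degree $0$, and is therefore zero.
\end{proof}

\section{The center and representations at roots of unity}\label{sec-root}

In this section we prove Theorem~\ref{thm-root}. We take $R=\BC$ and keep the notation introduced before that theorem.

\subsection{Results used}

We rely on the following known facts. The parameter in \cite{KW} is inverse to ours, which does not affect them.

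\begin{enumerate}[label={\rm(K\arabic*)}]
\item\label{K1} Let $\Sigma^\circ$ be $\Sigma$ with one puncture. Then $\cS_q(\Sigma^\circ)$ is finitely generated as an algebra and as a module over its center. The center is generated by the peripheral loops and by $\cF(\cS^0_\eta(\Sigma^\circ))$, where $\cF\colon\cS_\eta\to\cS_q$ is the Frobenius homomorphism \cite[Theorems 1.1 and 1.3]{KW}.

\item\label{K2} Let $N\neq2,3$. Then $\cF$ is defined for punctured and for closed surfaces. On links, which span the algebra, it threads along each component the polynomial expressing $\tr A^N$ through $\tr A$ and $\tr A^{-1}$ for $A\in\SL$. See \cite[Theorem 4.1 and Proposition 4.4]{KW} and \cite{Hig,KLW}. In particular $\cF$ commutes with filling in punctures, and it multiplies classes in $H_1(\Sigma;\BZ/3)$ by $N$.

\item\label{K3} On an ideally triangulated punctured surface, the quantum trace of a basis web has a term whose exponent vector dominates all the others entrywise. This vector consists of the Douglas--Sun coordinates of the web, which determine it. The two coordinates on an edge add up to three times the minimal intersection number with that edge, and these minima are attained simultaneously \cite{DS,Kim}. The quantum trace of $\cF(w)$ is obtained from that of $w$ by multiplying all exponents by $N$ \cite{KW,KLW}.

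\item\label{K4} The variety $X$ is irreducible and normal of dimension $d$ \cite{Sim,BS}.
\end{enumerate}

\subsection{The rank and the Unicity Theorem}

\begin{proof}[Proof of Theorem~\ref{thm-root}(a) and (b)]
The algebra $\cS_q=\cS_q(\Sigma)$ is a quotient of $\cS_q(\Sigma^\circ)$. By \ref{K1}, it is finitely generated as an algebra and as a $\mathcal Z$-module. It is a domain by Corollary~\ref{cor-domain}. For any $\BC$-algebra with these three properties, statement (b) holds with $M^2$ equal to the rank over the center \cite{FKL1}. It remains to compute the rank. The argument is taken from the theory of totally ramified division algebras \cite{TW}.

Let $K$ be the fraction field of $\mathcal Z$. Then $\mathcal D=\cS_q\otimes_{\mathcal Z}K$ is a central division algebra over $K$, say of dimension $M_0^2$. Degrees and leading terms extend multiplicatively to $\mathcal D^\times$, and $\deg\mathcal D^\times=\Lambda$. Put
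\[
 \Lambda_q=\{x\in\Lambda\mid\omega(x,\Lambda)\subset N'\BZ\}.
\]
A monomial $Z^x$ is central exactly when $x\in\Lambda_q$, so $\deg K^\times\subset\Lambda_q$.

By Wedderburn's factorization theorem \cite[\S16]{Lam}, the reduced trace $\Trd(a)$ is a sum of $M_0$ conjugates of $a$. If $\deg a\in\Lambda_q$, all conjugates of $a$ have the same leading term. As the characteristic is zero, $\Trd(a)\ne0$ in that case.

Choose elements $w_1,\dots,w_l\in\mathcal D$ whose degrees represent the cosets of $\Lambda_q$. They are linearly independent over $K$, since the terms of a relation would have distinct degrees. If $l<M_0^2$, some $a\ne0$ satisfies $\Trd(aw_i)=0$ for all $i$. But $\deg(aw_i)\in\Lambda_q$ for one $i$, a contradiction. By Theorem~\ref{thm-main}(c),
\[
 M_0^2=[\Lambda:\Lambda_q]=(N')^{2g}N^{d-2g}=M^2.\qedhere
\]
\end{proof}

\subsection{The center}

The set $\Xi$ is not well ordered, so we cannot find the center by repeatedly subtracting leading terms. We use a growth estimate instead. Let $V_k$ be the span of the diagrams which meet $C\cup\gamma$ in at most $k$ points. By Lemmas~\ref{lem-mono} and \ref{lem-simul}, it has as a basis the webs $W\in B$ with $i(C,W)+i(\gamma,W)\le k$. So the dimensions of $V_k$ and of $V^0_k=V_k\cap\cS^0$ are the same for the parameters $q$, $\eta$ and $1$.

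\begin{lemma}\label{lem-growth}
\leavevmode
\begin{enumerate}
\item $\cS^0_\eta$ is isomorphic to $\BC[X]$ if $3\nmid N'$, and to $\BC[X]^{H^1(\Sigma;\BZ/3)}$ if $3\mid N'$. In particular it is a finitely generated normal domain of dimension $d$.
\item $\dim V_k=O(k^d)$.
\item If $N\ne2,3$, then $\cF(V_k)\subset V_{Nk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluation $\cS_1\to\BC[X]$ is onto \cite{Sik}. It is injective by \eqref{eq-coord} and Proposition~\ref{prop-indep}(a). The action of $H^1(\Sigma;\BZ/3)$ on $X$ by central characters corresponds to the grading by $H_1(\Sigma;\BZ/3)$. By \ref{K4}, it therefore suffices to show that $\cS^0_\eta\cong\cS^0_1$.

Write $\eta^{1/3}=\sigma\zeta$ with $\sigma^2=\zeta^3=1$; note that $\zeta=1$ if $3\nmid N'$. Let $s(W)$ be the number of sinks of $W$. By the skein relations, the coefficient of $W''$ in $WW'$ at $\eta$ equals the coefficient at $1$ multiplied by $\sigma^{s(W)+s(W')-s(W'')}\zeta^{-e}$. Here $e$ is the sum of the signs of the crossings between $W$ and $W'$, and $\zeta^e=1$ on $\cS^0$. So $W\mapsto\sigma^{s(W)}W$ is the required isomorphism.

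(b) We compute at $q^{1/3}=1$. Trivialize a flat connection over the faces of $C\cup\gamma$, so that the transport across each edge is a fixed word in the $2g$ generators of $\pi_1(\Sigma)$. An element of $V_k$ is then a polynomial of degree $O(k)$ in the entries of $2g$ matrices. Averaging over ${\rm SU}(3)$, we may take this polynomial to be invariant under conjugation. It is then a polynomial of degree $O(k)$ in a fixed finite set of homogeneous invariants. Since $\dim X=d$, the restrictions of such polynomials to $X$ span a space of dimension $O(k^d)$.

(c) Puncture $\Sigma$ at the points of $C\cap\gamma$, and extend the arcs of $C\cup\gamma$ to an ideal triangulation by adding diagonals. For each monomial in the quantum trace of $w$, take one third of the sum of its exponents on the arcs of $C\cup\gamma$, and let $E(w)$ be the maximum of these numbers. By \ref{K3}, for a basis web $E$ is its minimal intersection number with these arcs. Distinct basis webs have distinct highest terms, so $E(w)$ is the maximum of $E$ over the basis webs occurring in $w$. Also $E(\cF(w))=NE(w)$.

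Represent a basis web of $V_k$ by a non-elliptic diagram $W$ meeting $C\cup\gamma$ at most $k$ times. On the punctured surface $E(W)\le k$, so $\cF(W)$ is a combination of webs meeting $C\cup\gamma$ at most $Nk$ times. Fill in the punctures and use \ref{K2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-root}(c)]
Let $\mathcal Z_0=\cF(\cS^0_\eta)\subset\cS_q^0$. Peripheral loops become scalars in $\cS_q$. So by \ref{K1} and \ref{K2}, we have $\mathcal Z_0\subset\mathcal Z$, and $\cS_q$ is a finitely generated $\mathcal Z_0$-module.

Choose $d$ linearly independent points of $\Xi$. The ordered monomials in the corresponding webs have distinct degrees, so $\cS_q$ has Gelfand--Kirillov dimension at least $d$. Hence $\dim\mathcal Z_0\ge d$. By Lemma~\ref{lem-growth}(a), $\cF$ is injective on $\cS^0_\eta$ and $\mathcal Z_0$ is normal.

Let $l$ be the rank of $\cS^0_q$ over $\mathcal Z_0$. Choose $l$ elements of some $V^0_a$, $a\ge1$, which are independent over $\mathcal Z_0$. Lemma~\ref{lem-growth}(c) gives
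\[
 l\,\dim V_k^0\le\dim V^0_{Nk+a}\qquad\text{for all }k .
\]
Iterating from $k=0$ gives $l^j\le\dim V_{ajN^j}$ for all $j$. By Lemma~\ref{lem-growth}(b), $l\le N^d$.

If $3\mid N'$, then $\cS_q$ is the sum of $3^{2g}$ nonzero homogeneous components. Since $\cS_q$ is a domain, multiplication by a web embeds each component in any other, so they all have rank $l$. In both cases, the rank of $\cS_q$ over $\mathcal Z_0$ is at most $M^2$. By Theorem~\ref{thm-root}(a), this is its rank over $\mathcal Z$. Hence $\mathcal Z$ and $\mathcal Z_0$ have the same fraction field. As $\mathcal Z$ is integral over the normal domain $\mathcal Z_0$, the two rings are equal.
\end{proof}

\end{document}
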